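\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{{\bf R}}
\newcommand{\PP}{{\bf P}}
\newcommand{\OO}{{\cal O}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\Hess}{\operatorname{Hess}}

\title{The index of $grad\,f(x_1,\dots,x_n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f$ be a real polynomial of degree $d$ in $n$ variables with finitely many critical points, and let $i$ be the index of its gradient on a large sphere. For $n=2$ Durfee proved that $i\le\max\{1,d-3\}$ and asked how large $i$ can be. We take up this question in all dimensions. For $n\ge3$ we show that the largest value of $i$, and also that of $-i$, is
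$$\kappa_nd^{n-1}+O(d^{n-2}),\qquad \kappa_n=\frac2\pi\int_0^\infty\Bigl(\frac{\sin s}{s}\Bigr)^n ds .$$
Thus gradients reach the bound for arbitrary polynomial vector fields after a bounded increase of the degree. In the plane the same construction comes within $O(\log\log d)$ of Durfee's bound. The method is to make $f$ tend to a finite limit along almost every branch of a polar curve.
\end{abstract}

\section{Introduction}

Let $f$ be a real polynomial of degree $d$ in $n\ge2$ variables with finitely many real critical points. We write $i$ for the degree of the map $grad\,f/|grad\,f|$ on a sphere enclosing them. For a Morse function, $i$ is the number of critical points of even Morse index minus the number of odd index. Let $I_n^+(d)$ and $I_n^-(d)$ be the largest values of $i$ and of $-i$. How do these numbers grow with $d$?

In the plane Bezout's theorem gives $|i|\le d-1$, and products of general linear forms show that $I_2^-(d)=d-1$. The other sign is harder, because a generic polynomial has $i\le1$. Durfee \cite{Du} proved that
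$$I_2^+(d)\le\max\{1,d-3\},$$
and drew attention to the distance between this bound and the examples, in which $i$ was about $d/3$. S\k{e}kalski \cite{Se} expressed $i$ through the branches at infinity of the level curves. Monsalve and Tib\u{a}r \cite{MT} completed Durfee's argument and refined his bound using further invariants of $f$.

In $n$ variables the Bezout bound is replaced by the work of Petrovskii and Oleinik \cite{PO}, Arnol'd \cite{Ar} and Khovanskii \cite{Kh}. For a vector field with components of degree at most $m$ and finitely many zeros, the index is bounded in absolute value by the largest coefficient $\Pi_n(m)$ of $(1+s+\dots+s^{m-1})^n$. This number is asymptotic to $\kappa_nm^{n-1}$, where
$$\kappa_n=\text{the volume of }\bigl\{u\in[-\tfrac12,\tfrac12]^{n-1}:|u_1+\dots+u_{n-1}|\le\tfrac12\bigr\}.$$
This agrees with the integral in the abstract; the values for $n=2,3,4,5$ are $1$, $3/4$, $2/3$, $115/192$. Khovanskii showed that the bound is sharp, but his examples are not gradients, and Durfee's theorem shows that the difference matters. We will prove

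\medskip\noindent
{\bf Theorem \ref{main}.} {\em For fixed $n\ge3$,
$$I_n^+(d)=\kappa_nd^{n-1}+O(d^{n-2}),\qquad I_n^-(d)=\kappa_nd^{n-1}+O(d^{n-2}).$$
For $n=2$ we have $I_2^+(d)\ge d-O(\log\log d)$. In all cases the lower bounds are realized by Morse polynomials.}

\medskip
For $n\ge3$ it follows that no bound for gradients can improve the general one by more than a bounded shift in the degree (Corollary \ref{shift}).

The upper bound in the theorem is classical, and what is new is the construction. For homogeneous $f$ one has $i=1-\chi(\{f\le0\}\cap S^{n-1})$, so the question becomes that of the sharpness of the Petrovskii--Oleinik inequalities for hypersurfaces. Petrovskii's curves \cite{Pe} settle this for $n=3$ and even $d$, and Viro's surfaces settle it for $n=4$ and one of the two signs (see \cite{Vi}). We know of no published construction reaching $\kappa_n$ for $n\ge5$. Our polynomials are far from homogeneous, and say nothing about that problem.

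Section 2 contains two plane examples. One of them shows that Durfee's other inequality, in terms of the real degree, is sharp.

In Section 3 we compute $i$ by attaching signs to the ends of a polar curve, as Durfee did with his curve of tangencies. The sign of an end has two factors, a Hessian determinant and the direction in which $f$ varies. For generic $f$ both are governed by the leading form. But if $f$ has a finite limit along the end, the second factor comes from a term of lower order and can be chosen independently. In Section 4 we use this freedom to copy the sign pattern of Khovanskii's examples.

It remains to make almost all the ends of this kind. This is an interpolation problem at points of the hyperplane at infinity, with very little room to spare. In Section 5 we solve an asymptotic version by packing simplices, and in Section 6 a vanishing theorem turns the packing into polynomials of degree $d$. The theorem is proved in Section 7.

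Several of the tools are adapted from the theory of Seshadri constants. These are the cutting of Newton polytopes \cite{Dum,It}, the composition of packings by degeneration \cite{Bi}, and Demailly's passage from asymptotic to effective separation of jets \cite{De}. Lemma \ref{fold} is modelled on mutations of polytopes \cite{ACGK}. For the relation between weighted jets and symplectic ellipsoids, see \cite{Ev}.

Throughout the paper $N=n-1$, and the coordinates on $\R^n$ are $x$ and $y=(y_1,\dots,y_N)$. Implied constants depend only on $n$. We put $\ell=1$ if $n\ge3$ and $\ell=\log\log d$ if $n=2$.

\section{Two plane examples}

These examples are not needed later, but they show the mechanism. In both, $f$ tends to $0$ along many curves that go to infinity.

\begin{example}
Let $q$ and $P$ be polynomials of degree $k$ with $k$ distinct real roots each, and with $P(0)\ne0$. Put $u=xq(y)$ and $f=q(y)P(u)$. (A similar substitution is used in \cite{GS} to produce critical values at infinity.) Where $q=0$ we have $f_y=q'(y)P(0)\neq0$. Elsewhere $(u,y)$ are coordinates, and the critical points are given by $P'=q'=0$. The Hessian determinant at each of them is $(PP'')(qq'')>0$. Hence $d=k^2+2k$ and $i=(k-1)^2$, which is already $d-O(\sqrt d)$.
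\end{example}

\begin{example}
Let $d_\R$ be the number of real linear factors of the leading form of $f$, counted with multiplicity. Durfee \cite{Du} proved that $|i|\le d_\R-1$ if some level set is not compact, and suspected that the upper bound was too large. In fact it is attained for every $d_\R\ge2$.

Let $P$ have degree $k$ and $k$ distinct positive roots. Put $u=y(x^2+y^2)$ and $f=yP(u)$, so that $d_\R=k+1$. We have $f_x=2xy^2P'(u)$, and $f_y=P(u)\neq0$ wherever $yP'(u)=0$. So the critical points lie on $x=0$, and are those of $g(y)=yP(y^3)$. Now $g$ has $k+1$ simple real roots, and $g'$ is a polynomial of degree $k$ in $y^3$. Thus $g$ has exactly $k$ critical points, and $gg''<0$ at each. There $f_{xy}=0$ and $f_{xx}=-2g/(3y^2)$, so each is a nondegenerate extremum of $f$. Hence $i=k=d_\R-1$.
\end{example}

\section{A formula for $i$ from the polar curve}

Let $V=(V_0,\dots,V_N)$ be a vector field whose components are polynomials of degree at most $m$. Suppose that $V$ has no zero on the sphere $S$ defined by $\rho=x^2+|y|^2-R^2=0$, and let $i$ be its index on $S$. Let
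$$\Gamma=\{V_1=\dots=V_N=0\},$$
and let $\Delta$ be the Jacobian determinant of $(\rho,V_1,\dots,V_N)$. A point of $\Gamma\cap S$ is {\em simple} if $\Delta\ne0$ there, and its {\em sign} is the sign of $V_0\Delta$. For $V=grad\,f$ we call $\Gamma$ the {\em polar curve}.

\begin{lemma}\label{count}
If all points of $\Gamma\cap S$ are simple, their signs add up to $2i$. In general, if there are $2B$ simple points whose signs add up to $2\Sigma$, then
$$|i-\Sigma|\le m^N-B .$$
\end{lemma}

\begin{proof}
The points of $\Gamma\cap S$ are the preimages of $(\pm1,0,\dots,0)$ under $V/|V|$. If $e_1,\dots,e_N$ is a positive orthonormal frame of $S$ at such a point, then
$$\det(V,DV e_1,\dots,DV e_N)=V_0\Delta/|grad\,\rho| .$$
So the sign of a simple point is the local degree, which gives the first statement.

For the second, subtract small constants from $V_1,\dots,V_N$, chosen by Sard's theorem so that all points become simple. The index is unchanged, and the given points persist with their signs. By Bezout's theorem there are at most $2m^N-2B$ others.
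\end{proof}

Let $c_\sigma$ be the number of points of $\{1,\dots,k\}^N$ with coordinate sum $\sigma$. This sequence is unimodal, symmetric about $\sigma_0=N(k+1)/2$, and bounded by $k^{N-1}$. If the endpoints of an interval $T$ are within $1$ of $\sigma_0\pm k/2$, comparison with the volume gives
\begin{equation}\label{slab}
\sum_{\sigma\in T}c_\sigma=\kappa_nk^N+O(k^{N-1}).
\end{equation}

For completeness we prove the form of the classical bound that we need. The argument is that of \cite{PO,Kh}.

\begin{proposition}\label{upper}
$|i|\le\kappa_nm^N+O(m^{N-1})$.
\end{proposition}

\begin{proof}
After a small perturbation, the system $\rho=V_1=\dots=V_N=0$ has $2m^N$ distinct complex solutions, none at infinity and none on $V_0=0$. Let $A$ be its real coordinate ring. For the filtration by degree, $A$ has Hilbert series $(1+s)(1+s+\dots+s^{m-1})^N$, a symmetric polynomial of degree $D=N(m-1)+1$.

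Consider the quadratic form $h\mapsto\sum V_0h^2/\Delta$ on $A$, the sum being over all the solutions. It is nondegenerate, and its signature is $2i$ by Lemma \ref{count}. The Euler--Jacobi formula says that $\sum g/\Delta=0$ whenever $\deg g<D$. So the form vanishes on the classes of degree less than $(D-m)/2$. Therefore $2|i|$ is at most the sum of the coefficients of the $s^j$ with $|j-D/2|\le m/2$. Now apply (\ref{slab}) with $k=m$.
\end{proof}

\section{Ends with a finite limiting value}

Put $z_0=t=1/x$ and $z_\nu=y_\nu/x$. These are coordinates on an affine piece of $\PP^n$ in which the hyperplane at infinity is $t=0$. If $\deg f\le d$, then $\hat f=t^df$ is a polynomial in $z$ of degree at most $d$, and every such polynomial arises in this way.

A {\em chart} at a real point $p$ of $\{t=0\}$ is a real polynomial map $\phi(z)=(t,\xi_1,\dots,\xi_N)$ that vanishes at $p$ and has invertible differential there. A {\em weight} is a vector $w=(w_1,\dots,w_N)$ of positive integers, all dividing the largest one. We write
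$$W=\max_\nu w_\nu,\qquad \vol(w)=1/(w_1\cdots w_N).$$
Given a chart and a weight, let $v(g)$ be the order of the expansion of $g$ in $(t,\xi)$, where $t$ has weight $1$ and $\xi_\nu$ has weight $w_\nu$. Put $u_\nu=\xi_\nu/t^{w_\nu}$. The {\em weighted degree} of a polynomial $F(u)$ is computed by giving $u_\nu$ the weight $w_\nu$. If it is at most $d$, then $t^dF(u)$ is a polynomial in $(t,\xi)$.

\begin{lemma}\label{ends}
Let $F(u)$ and $H(u)$ be real polynomials of weighted degree at most $d$, and suppose that
\begin{equation}\label{jet}
v\bigl(\hat f-t^dF(u)-t^{d+2}H(u)\bigr)\ge d+3 .
\end{equation}
Let $u^0$ be a real nondegenerate critical point of $F$ with $H(u^0)\ne0$. Then $u^0$ gives two simple points of the polar curve on every large sphere, both of sign
$$-\sign\bigl(H\det\Hess F\bigr)(u^0).$$
Different pairs $(p,u^0)$ give different points.
\end{lemma}

\begin{proof}
A monomial $t^{\alpha_0}\xi^\alpha$ of weight $e$ equals $t^eu^\alpha$. Hence
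$$f=F(u)+t^2H(u)+t^3G(t,u)$$
with $G$ analytic near $(0,u^0)$. For fixed small $t\ne0$ the map $u\mapsto y$ is a local diffeomorphism, so the polar curve is given by $\partial f/\partial u=0$. By the implicit function theorem it has an analytic branch $u=u^0+O(t^2)$. The two halves $t>0$ and $t<0$ are graphs over $x$, and on both $\det\Hess_yf$ has the sign of $\det\Hess F(u^0)$.

Along the branch $f=F(u^0)+t^2H(u^0)+O(t^3)$ and $f_x=df/dx$, so
$$xf_x=-2t^2H(u^0)+O(t^3).$$
Also $x^2+|y|^2=t^{-2}(1+z_1^2+\dots+z_N^2)$, with the $z_\nu$ analytic in $t$. So $d\rho/dx$ has the sign of $x$, and each half meets a large sphere once. A column operation gives $\Delta=(d\rho/dx)\det\Hess_yf$, and the formula for the sign follows. As the radius grows, the two points tend to $p$ and their $u$-coordinates tend to $u^0$. This proves the last assertion.
\end{proof}

Since $F$ and $H$ are unrelated, we can imitate the grid examples of \cite{Kh}.

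\begin{lemma}\label{model}
Let $w$ be a weight with $W\le d/n$, and put $k=\lfloor d/W\rfloor-N\ge1$. For either choice of $\pm$ there are $F$ and $H$ of weighted degree at most $d$ with the following properties. The polynomial $F$ has $B=(kW)^N\vol(w)$ real nondegenerate critical points, $H$ vanishes at none of them, and the signs in Lemma \ref{ends} add up to $\pm\kappa_nB+O(B/k)$.
\end{lemma}

\begin{proof}
Let $\psi_\nu(u_\nu)$ be $k+1$ times the Chebyshev polynomial of degree $W/w_\nu$. It takes each of the values $1,\dots,k$ at $W/w_\nu$ simple real points. Let $T$ be a set of $k$ consecutive integers whose centre is within $1/2$ of $\sigma_0$. Let $h$ be the monic polynomial of degree $k-1$ whose roots are the midpoints between neighbours in $T$. Define
$$F=\sum_\nu F_\nu(u_\nu),\qquad F_\nu'=\prod_{b=1}^k(\psi_\nu-b),\qquad
H=h\Bigl(\sum_\nu\psi_\nu\Bigr)\prod_\nu\psi_\nu' .$$
Both have weighted degree at most $(k+N)W\le d$.

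The critical points of $F$ lie over the grid $\{1,\dots,k\}^N$ under $(\psi_1,\dots,\psi_N)$, with $W^N\vol(w)$ of them over each grid point. Over a point with coordinate sum $\sigma$, the determinant $\det\Hess F$ has the sign of $(-1)^{Nk-\sigma}\prod\psi'_\nu$. Up to an overall sign, the sum in question is therefore
$$W^N\vol(w)\sum_\sigma c_\sigma(-1)^\sigma\sign h(\sigma).$$
The factor $(-1)^\sigma\sign h(\sigma)$ is constant on $T$. On each side of $T$ it alternates while $c_\sigma$ is monotone, so each side contributes at most $k^{N-1}$ in absolute value. Now use (\ref{slab}), and replace $H$ by $-H$ if necessary.
\end{proof}

So a chart of weight $w$ accounts for about $d^N\vol(w)$ branches of the polar curve, with a loss of order $d^{N-1}W\vol(w)$. We want to impose (\ref{jet}) in several charts at once, with $\sum\vol(w)$ close to $1$ and $\sum W\vol(w)$ small.

\section{Packing simplices}

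A {\em simplex} is a vector $a=(a_0,\dots,a_N)$ of positive real numbers, called its {\em sides}. The $a$-degree of the monomial $z^\alpha$ is $\sum\alpha_\nu/a_\nu$. Let $P_a(M)$ be the real span of the monomials of $a$-degree less than $M$. The {\em $(a,M)$-jet} of a function in a chart is its expansion in $(t,\xi)$, truncated to $P_a(M)$.

\begin{definition}
The simplex $a$ {\em holds} the simplices $a^1,\dots,a^s$ if there are charts at $s$ distinct points, and a constant $c\ge0$, such that for every $M>0$ the map
$$P_a(M+c)\longrightarrow P_{a^1}(M)\oplus\dots\oplus P_{a^s}(M)$$
given by the $(a^j,M)$-jets in these charts is onto.
\end{definition}

Every simplex holds itself. In the list $a^1,\dots,a^s$ we may drop a member, shorten any of its sides, or permute its last $N$ sides. We need three further rules.

\begin{lemma}\label{subst}
If $a$ holds $a^1,\dots,a^s$ and $a^1$ holds $b^1,\dots,b^r$, then $a$ holds $b^1,\dots,b^r,a^2,\dots,a^s$.
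\end{lemma}

\begin{proof}
Let $c$ and $c'$ be the two constants. Let $\phi$ be the chart for $a^1$, with local inverse $\phi^{-1}$, and let $\phi_j$ be the chart for $b^j$, at the point $q_j$. Let $\tau_\epsilon$ multiply the $\nu$-th coordinate by $\epsilon^{1/a^1_\nu}$. For $\epsilon$ in a small interval $(0,\epsilon_0)$, the map $\phi_j\circ\tau_\epsilon^{-1}\circ\phi$ is a chart at $\phi^{-1}(\tau_\epsilon q_j)$, after a harmless rescaling of its first component. These points are distinct from one another and from the points for $a^2,\dots,a^s$, whose charts we keep.

Fix $M$. For each monomial $\omega\in P_{a^1}(M+c')$, choose $g_\omega\in P_a(M+c'+c)$ whose $(a^1,M+c')$-jet is $\omega$ and whose jets in the other $s-1$ charts vanish. If $e$ is the $a^1$-degree of $\omega$, then
$$\epsilon^{-e}g_\omega\circ\phi^{-1}\circ\tau_\epsilon\longrightarrow\omega\qquad(\epsilon\to0)$$
with all derivatives, uniformly on compact sets. The monomials $\omega$ span the $(b^j,M)$-jets at the points $q_j$. So for small $\epsilon$ the $g_\omega$ span the jets in the $r$ new charts, while having zero jets in the old ones. Since $P_a(M+c'+c)$ also maps onto the jets in the old charts, the full jet map is onto.

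The matrix of this map is analytic in $\epsilon\in(0,\epsilon_0)$, so it is onto for all but countably many $\epsilon$. Only countably many matrices occur as $M$ varies. Hence one value of $\epsilon$ serves for all $M$.
\end{proof}

\begin{lemma}\label{cut}
Let $\nu\ge1$ and $a_\nu=b+b'$ with $b,b'>0$. Then $a$ holds the two simplices obtained by replacing $a_\nu$ with $b$ and with $b'$.
\end{lemma}

\begin{proof}
Use the identity chart at the origin and its translate to the point $z_\nu=1$. Consider the coefficient of a monomial in the other variables, of $a$-degree $M-M'$ with $M'>0$. We must prescribe $\lceil bM'\rceil$ Taylor coefficients at $z_\nu=0$ and $\lceil b'M'\rceil$ at $z_\nu=1$. Hermite interpolation does this in degree less than $a_\nu M'+1$. So $c=1/a_\nu$ works.
\end{proof}

Cutting never lengthens a side, and we shall need $a_0>1$. The next rule achieves this without loss of volume.

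\begin{lemma}\label{fold}
Let $\nu\ge1$ and $\mu\ne\nu$, where $\mu=0$ is allowed. Let $r$ be a positive integer with $ra_\nu\ge a_\mu$. Then $a$ holds two copies of the simplex $a'$ with
$$a'_\mu=\frac{a_\mu+ra_\nu}{2},\qquad \frac1{a'_\nu}=\frac1{a_\nu}+\frac r{a_\mu}$$
and with the other sides unchanged.
\end{lemma}

\begin{proof}
Write $X=z_\mu$, $Y=z_\nu$ and $g=Y(Y+X^r)-1$. Replacing the coordinate $Y$ by $g$ gives charts at the two points where $Y=\pm1$ and the other coordinates vanish. As in the last proof, it is enough to treat polynomials in $X$ and $Y$. The sum of the two jet spaces is then $\R[X,Y]/\mathfrak q$, where $\mathfrak q$ is generated by the $X^\alpha g^\beta$ with $\alpha/a'_\mu+\beta/a'_\nu\ge M$.

Put $c=2r/a_\mu$. Since $\mathfrak q$ contains a power of $g$, it suffices to show for each $\beta\ge0$ that
\begin{equation}\label{step}
(g^\beta)\subset P_a(M+c)+\mathfrak q+(g^{\beta+1}).
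\end{equation}
Let $M'=M-\beta/a'_\nu$. If $M'\le0$, then $g^\beta\in\mathfrak q$. Otherwise put $l=\lceil a'_\mu M'/r\rceil$, so that $g^\beta X^{rl}\in\mathfrak q$.

Modulo $g$ we have $Y^{-1}=Y+X^r$ and $X^r=Y^{-1}-Y$. Thus $(1-Y^2)^l=0$ in $\R[X,Y]/(g,X^{rl})$. This ring is therefore spanned by the $X^\alpha Y^e$ with $0\le\alpha<r$ and with $e$ in any set of $2l$ consecutive integers. The range
$$-\lceil a_\mu M'/r\rceil\le e\le\lceil a_\nu M'\rceil$$
contains at least $2a'_\mu M'/r+1>2l-1$ integers, so it is long enough.

By hypothesis $Y+X^r$ has $a$-degree $r/a_\mu\ge1/a_\nu$. Using it to represent $Y^{-1}$, we see that each of these spanning elements is represented by a polynomial of $a$-degree less than $M'+c$. Finally $g$ has $a$-degree $1/a'_\nu$, and (\ref{step}) follows.
\end{proof}

For a weight $w$ and positive {\em factors} $\lambda=(\lambda_0,\dots,\lambda_N)$, put $w_0=1$ and
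$$E(w,\lambda)=(\lambda_0/w_0,\ \lambda_1/w_1,\ \dots,\ \lambda_N/w_N).$$
A single number $\lambda$ means that all the factors are equal.

\begin{corollary}\label{mean}
Let $\nu\ge1$ and $\mu\neq\nu$. Suppose that $w_\mu$ divides $w_\nu$ and that $\lambda_\mu\le\lambda_\nu$. Then $E(w,\lambda)$ holds two copies of the simplex obtained by doubling $w_\nu$ and replacing both $\lambda_\mu$ and $\lambda_\nu$ by their harmonic mean.
\end{corollary}

\begin{proof}
Take $r=w_\nu/w_\mu$ in Lemma \ref{fold}. The new $\lambda_\nu$ is the harmonic mean. The new $\lambda_\mu$ is the arithmetic mean, which we may decrease.
\end{proof}

We call this a {\em fold} of $\nu$ with $\mu$. It preserves the sum of the numbers $\vol(w)$. Note that for $0\le\eta\le1$ the harmonic mean of $1$ and $1+\eta$ is at least $1+\eta/3$.

\begin{proposition}\label{packing}
For all large $d$, the simplex $(1,\dots,1)$ holds simplices $E(w^j,\lambda_j)$, each with equal factors, such that
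\begin{enumerate}
\item $\lambda_j\ge1+(n+3)W_j/d$ and $W_j\le d/n$ for every $j$;
\item $\sum_j\vol(w^j)\ge1-O(\ell/d)$;
\item $\sum_jW_j\vol(w^j)=O(\ell)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $K=(n+3)6^n$ and $\delta=K/d$. We use Lemma \ref{subst} freely.

\medskip\noindent
Case 1: $n\ge3$. We halve two of the sides alternately, each time cutting off slightly more than half. Let $J$ be the largest integer with $\delta2^J\le1/32$. For $0\le j\le J+2$ put
$$m_j=2^{\lfloor j/2\rfloor},\qquad e_j=\delta(2^j-2^{j/2})+2\delta^24^j,\qquad b_j=(1-e_j)/m_j .$$
Then $0\le e_j<1$. Let $R_j=(1,b_j,b_{j+1},1,\dots,1)$. The simplex $(1,\dots,1)$ holds $R_0$.

For $j\le J$, put $\theta=\delta2^j\le1/32$, $\zeta=e_{j+1}$ and
$$\Lambda=e_{j+2}-e_{j+1}-2e_j=\sqrt2\,\delta2^{j/2}+20\theta^2 .$$
We have $b_j-b_{j+2}=(1+\zeta+\Lambda)/m_{j+2}>0$. By Lemma \ref{cut} and a permutation, $R_j$ holds $R_{j+1}$ and
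$$S_j=\Bigl(1,\ \frac{1+\zeta+\Lambda}{m_{j+2}},\ \frac{1-\zeta}{m_{j+1}},\ 1,\dots,1\Bigr).$$
Hence $(1,\dots,1)$ holds $S_0,\dots,S_J$. We give $S_j$ the weight $(m_{j+2},m_{j+1},1,\dots,1)$, for which $\vol=2^{-j-1}$.

Now fold $1$ with $2$. Since $\zeta\le2\theta+8\theta^2\le9\theta/4$, we have $1-2\zeta\ge3/4$ and $2\zeta^2\le11\theta^2$. Also $\Lambda\le1$. So the harmonic mean of $1+\zeta+\Lambda$ and $1-\zeta$ is
$$1+\frac{\Lambda(1-2\zeta)-2\zeta^2}{2+\Lambda}\ \ge\ 1+\frac{\delta2^{j/2}}3 .$$
Next fold $1$ with each of $0,3,4,\dots,N$ in turn, in every copy. Each of these $N-1$ folds leaves at least a third of the excess over $1$. Thus $S_j$ holds $2^N$ simplices of weight $(2^Nm_{j+2},m_{j+1},1,\dots,1)$, with all factors equal to $1+3^{-N}\delta2^{j/2}$.

For these simplices $W\le2^n2^{j/2}\le2^n\sqrt d$, so (1) holds by the choice of $K$. The sum in (2) is $1-2^{-J-1}>1-32\delta$. The sum in (3) is at most $\sum_j2^n2^{j/2}2^{-j-1}=O(1)$.

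\medskip\noindent
Case 2: $n=2$. Only one side can be cut, and we use the greedy algorithm for unit fractions. Start from $(1,b)$ with $b=1$. As long as $b\ge3\delta$, take the least integer $m$ with $1/m+\delta<b$, and cut off $(1,1/m+\delta)$. Then $m\ge2$ and $1/(m-1)\ge b-\delta$. Hence $m\delta\le1$, and the remaining side satisfies
$$b'\le\frac1{m(m-1)}<2b^2 .$$
After two steps $b\le1/6$, and afterwards $2b'<(2b)^2$. So the number $s$ of steps is $O(\log\log d)$.

A piece that has been cut off has weight $m$ and factors $(1,1+m\delta)$. Folding $1$ with $0$ gives two simplices with $W=2m$ and factors $1+m\delta/3$, and these satisfy (1). The sum in (2) is at least $1-(s+3)\delta$, and the sum in (3) is $2s$.
\end{proof}

\section{Polynomials with prescribed jets}

Fix a large $d$ and a packing as in Proposition \ref{packing}. Let $p_j$ be the points of its charts and $v_j$ the corresponding orders. We identify polynomials in $z$ of degree at most $e$ with sections of $\OO(e)$ on $\PP^n$.

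We use the following facts about the multiplier ideal ${\cal J}={\cal J}(\mathfrak b^\gamma)$ of a nonzero ideal sheaf $\mathfrak b$ on complex projective space, where $\gamma>0$ is rational \cite[Sections 9.2--9.4]{La}.
\begin{itemize}
\item $\cal J$ is trivial away from the zeros of $\mathfrak b$.
\item If $v$ is a divisorial valuation with log discrepancy $A$, then every germ $h$ of $\cal J$ at its centre satisfies $v(h)+A>\gamma v(\mathfrak b)$. The order $v_j$ is such a valuation, with $A=1+\sum_\nu w^j_\nu\le nW_j$.
\item (Nadel vanishing.) If $\mathfrak b(D)$ is globally generated and $e+n+1>\gamma D$, then $H^1(\PP^n,{\cal J}(e))=0$.
\end{itemize}

\begin{proposition}\label{onto}
The real polynomials in $z$ of degree at most $d-2$ map onto the real vector space $\bigoplus_j\OO_{p_j}/\{v_j\ge d+3\}$.
\end{proposition}

\begin{proof}
The map is defined over $\R$, so we may check that it is onto over ${\bf C}$. Let $M$ be large and $D=\lceil M+c\rceil$, where $c$ is the constant of the packing. By definition, the sections of $\OO(D)$ map onto $\bigoplus_j\OO_{p_j}/\{v_j\ge\lambda_jM\}$.

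Let $\mathfrak a_j=\{v_j\ge\lambda_jM-W_j\}$, and let $\mathfrak m_j$ be the maximal ideal at $p_j$. Then $\{v_j\ge\lambda_jM\}\subset\mathfrak m_j\mathfrak a_j$. Let $\mathfrak b$ be the ideal sheaf generated by those sections of $\OO(D)$ that lie in every $\mathfrak a_j$. These sections map onto each $\mathfrak a_j/\mathfrak m_j\mathfrak a_j$, so $\mathfrak b_{p_j}=\mathfrak a_j$ by Nakayama's lemma. In particular each $p_j$ is an isolated zero of $\mathfrak b$.

Take $\gamma=d/D$. Nadel vanishing applies with $e=d-2$. Hence the sections of $\OO(d-2)$ map onto $H^0((\OO/{\cal J})(d-2))$, and so onto its direct summand $\bigoplus_j\OO_{p_j}/{\cal J}_{p_j}$. Every $h\in{\cal J}_{p_j}$ satisfies
$$v_j(h)>\frac dD(\lambda_jM-W_j)-nW_j .$$
As $M\to\infty$ the right side tends to $\lambda_jd-nW_j$, which is at least $d+3$ by part (1) of Proposition \ref{packing}. So for large $M$ we have ${\cal J}_{p_j}\subset\{v_j\ge d+3\}$.
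\end{proof}

\begin{corollary}\label{morse}
For each $j$, let $F_j$ and $H_j$ be real polynomials of weighted degree at most $d$ with respect to $w^j$. There is a real polynomial $f$ of degree exactly $d$ that satisfies (\ref{jet}) for $F_j,H_j$ in the $j$-th chart, for all $j$, and whose real critical points are nondegenerate and finite in number.
\end{corollary}

\begin{proof}
By Proposition \ref{onto}, the polynomials of degree at most $d$ satisfying these conditions form a nonempty affine space $\cal F$. Its vector space ${\cal F}_0$ corresponds to the forms of degree $d$ with $v_j\ge d+3$ for all $j$.

Let $q$ be a real point of $\PP^n$ other than the $p_j$. Choose a real linear form $L$ that vanishes at $q$ and at no $p_j$, and a real form $G$ of degree $d-1$ with $G(q)\ne0$. Since $L$ is a unit at each $p_j$, Proposition \ref{onto} gives a real form $G'$ of degree $d-2$ such that $Q=G-LG'$ has $v_j(Q)\ge d+3$ for all $j$. Then $Q(q)\neq0$, and the products of $Q$ with linear forms lie in ${\cal F}_0$.

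Taking $q$ at infinity, we see that almost every $f\in\cal F$ has degree $d$. Taking $q\in\R^n$, we see that the map $(f,q)\mapsto grad\,f(q)$ is a submersion on ${\cal F}\times\R^n$. By Sard's theorem almost every $f\in\cal F$ has only nondegenerate critical points. These form a discrete algebraic set, which is finite.
\end{proof}

\section{Bounds on $i$}

\begin{theorem}\label{main}
For fixed $n\ge3$,
$$I_n^+(d)=\kappa_nd^{n-1}+O(d^{n-2}),\qquad I_n^-(d)=\kappa_nd^{n-1}+O(d^{n-2}).$$
For $n=2$ we have $I_2^+(d)\ge d-O(\log\log d)$. In all cases the lower bounds are realized by Morse polynomials.
\end{theorem}

\begin{proof}
The upper bounds are Proposition \ref{upper} with $m=d-1$.

For the lower bounds, fix a sign $\pm$ and let $d$ be large. Take the packing of Proposition \ref{packing}. For each $j$, let $F_j,H_j$ be given by Lemma \ref{model} for this sign, with the corresponding numbers $k_j$ and $B_j$. Let $f$ be the polynomial of Corollary \ref{morse}. By Lemma \ref{ends}, its polar curve has $2B$ simple points on a large sphere, with signs adding up to $2\Sigma$, where
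$$B=\sum_jB_j,\qquad \Sigma=\pm\kappa_nB+O\Bigl(\sum_jB_j/k_j\Bigr).$$

Since $0\le d-nW_j\le k_jW_j\le d$, we have
$$B_j\ge\bigl(d^N-nNd^{N-1}W_j\bigr)\vol(w^j),\qquad B_j/k_j\le d^{N-1}W_j\vol(w^j).$$
Parts (2) and (3) of Proposition \ref{packing} now give
$$B\ge d^N-O(\ell d^{N-1}),\qquad \Sigma=\pm\kappa_nB+O(\ell d^{N-1}).$$
By Lemma \ref{count},
$$|i-\Sigma|\le(d-1)^N-B=O(\ell d^{N-1}).$$
In particular $B\le d^N$, and so $i=\pm\kappa_nd^N+O(\ell d^{N-1})$.
\end{proof}

\begin{corollary}\label{shift}
For each $n\ge3$ there is an integer $c_n$ with the following property. If a polynomial vector field on $\R^n$ of degree at most $m$, where $m\geq1$, has finitely many zeros and index $i$, then there are Morse polynomials of degree $m+c_n$ whose gradients have index at least $|i|$ and at most $-|i|$, respectively.
\end{corollary}

\begin{proof}
Let $d=m+c_n$. Then $\kappa_n(d^N-m^N)\ge\kappa_nc_nd^{N-1}$. For large $c_n$ this exceeds the sum of the error terms in Proposition \ref{upper} and Theorem \ref{main}.
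\end{proof}

The theorem stops short of an exact value. We do not lower Durfee's upper bound in the plane, and for $n\ge3$ we do not decide in general whether $I_n^\pm(d)$ equals $\Pi_n(d-1)$. The present method cannot decide this, since Lemma \ref{model} already gives up a multiple of $d^{n-2}$ branches in the first chart.

\begin{thebibliography}{ACGK}

\bibitem[ACGK]{ACGK} M. Akhtar, T. Coates, S. Galkin and A. Kasprzyk, Minkowski polynomials and mutations, {\em SIGMA} 8 (2012), 094.

\bibitem[Ar]{Ar} V. I. Arnol'd, Index of a singular point of a vector field, the Petrovskii--Oleinik inequality, and mixed Hodge structures, {\em Funct. Anal. Appl.} 12 (1978), 1--12.

\bibitem[Bi]{Bi} P. Biran, Constructing new ample divisors out of old ones, {\em Duke Math. J.} 98 (1999), 113--135.

\bibitem[De]{De} J.-P. Demailly, Singular Hermitian metrics on positive line bundles, in {\em Complex Algebraic Varieties}, Lecture Notes in Math. 1507, Springer, 1992, 87--104.

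\bibitem[Dum]{Dum} M. Dumnicki, Cutting diagram method for systems of plane curves with base points, {\em Ann. Polon. Math.} 90 (2007), 131--143.

\bibitem[Dur]{Du} A. H. Durfee, The index of $grad\,f(x,y)$, {\em Topology} 37 (1998), 1339--1361; alg-geom/9506002.

\bibitem[Ev]{Ev} J. D. Evans, Weighted Seshadri constants and ellipsoid embeddings, arXiv:2605.27574.

\bibitem[GS]{GS} J. Gwo\'zdziewicz and M. S\k{e}kalski, A polynomial with at least $k$ different critical values at infinity (in Polish), {\em Materia\l y XXIV Konferencji Szkoleniowej z Geometrii Analitycznej i Algebraicznej Zespolonej}, \L\'od\'z, 2003.

\bibitem[It]{It} A. Ito, Okounkov bodies and Seshadri constants, arXiv:1202.6662.

\bibitem[Kh]{Kh} A. G. Khovanskii, Index of a polynomial field, {\em Funct. Anal. Appl.} 13 (1979), 38--45.

\bibitem[La]{La} R. Lazarsfeld, {\em Positivity in Algebraic Geometry II}, Springer, 2004.

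\bibitem[MT]{MT} G. E. Monsalve and M. Tib\u{a}r, Global index of real polynomials, arXiv:2303.16496.

\bibitem[Pe]{Pe} I. G. Petrovskii, On the topology of real plane algebraic curves, {\em Ann. of Math.} 39 (1938), 189--209.

\bibitem[PO]{PO} I. G. Petrovskii and O. A. Oleinik, On the topology of real algebraic surfaces, {\em Izv. Akad. Nauk SSSR Ser. Mat.} 13 (1949), 389--402.

\bibitem[Se]{Se} M. S\k{e}kalski, The degree at infinity of the gradient of a polynomial in two real variables, {\em Ann. Polon. Math.} 87 (2005), 229--235.

\bibitem[Vi]{Vi} O. Ya. Viro, Progress in the topology of real algebraic varieties over the last six years, {\em Russian Math. Surveys} 41:3 (1986), 55--82.

\end{thebibliography}

\end{document}
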